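# Bases that cannot be split: powers of the real line and the Soukup–Soukup problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that $\mathbb R^{\omega_1}$ has a base that cannot be partitioned into two bases. If $V=L$, then $\mathbb R^\kappa$ has such a base exactly when $\kappa\ge1$ is uncountable and not weakly compact. In ZFC we also find such bases in a paracompact linearly ordered space and in the product of a compact space with a metric space. We construct a zero-dimensional Hausdorff space without isolated points with a base that does not even contain a disjoint base and $\pi$-base.

## 1. Introduction

A space is *crowded* if it has no isolated points. A base is *irresolvable* if it cannot be partitioned into two bases, or equivalently, if it contains no two disjoint bases. A space is *base resolvable* if it has no irresolvable base. B. Farkas asked whether every crowded space is base resolvable.

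### Previous results

To my knowledge, the best results are those of D. T. Soukup and L. Soukup [5]. They proved that the following crowded spaces are base resolvable:

* metrizable spaces, weakly separated spaces and $T_3$ locally Lindelöf spaces;
* regular spaces with $L(X)<w(X)=\min_x\chi(x,X)$, where $L$, $w$ and $\chi$ denote the Lindelöf number, weight and character [5, Proposition 2.8].

In ZFC they obtained a $T_0$ counterexample. By forcing they obtained a zero-dimensional Hausdorff one [5, Theorem 7.1]. No Hausdorff counterexample was known in ZFC. Their paper ends with eight open problems, numbered 8.1–8.8.

### New results

All results are in ZFC unless stated otherwise, and all the examples are crowded.

**Theorem A.**

1. Let $\kappa$ be $\omega_1$, or $\mathfrak c$, or any uncountable cardinal smaller than every weakly inaccessible cardinal with the tree property. Then $\mathbb R^\kappa$ and $\mathbb N^\kappa$ have irresolvable bases. More precisely, a product of $\kappa$ separable metrizable spaces, each with at least two points, is base resolvable if and only if fewer than $\kappa$ factors are noncompact.
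2. If $\kappa$ is weakly compact, then $\mathbb R^\kappa$ is base resolvable.
3. If $V=L$ and $\kappa\geq 1$, then $\mathbb R^\kappa$ is base resolvable if and only if $\kappa$ is countable or weakly compact.
4. The statement "some uncountable power of $\mathbb R$ is base resolvable" is equiconsistent with a weakly compact cardinal.

**Theorem B.**

1. There is a first countable paracompact linearly ordered space with an irresolvable base.
2. There are a first countable compact Hausdorff space $H$ and a completely metrizable space $M$, both base resolvable, such that $H\times M$ has an irresolvable base.

**Theorem C.** There is a zero-dimensional Hausdorff refinement of the topology of the Cantor set with a point-countable irresolvable base that is closed under finite intersections. The members of this base are compact in the usual topology.

**Theorem D.**

1. There is a first countable zero-dimensional Hausdorff space of size $\mathfrak c$ and weight $\omega_1$ with a point-countable irresolvable base.
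2. There is a zero-dimensional Hausdorff space with a point-countable base that does not contain a base and a $\pi$-base disjoint from each other.

Theorem D(1) proves in ZFC the statement that was forced in [5]. The other results give negative answers to the following problems of [5].

| Problem | Question | Counterexample |
|---|---|---|
| 8.1 | Are linearly ordered spaces base resolvable? | B(1) |
| 8.2 | Are separable $T_3$ spaces? | $\mathbb R^{\omega_1}$ |
| 8.3 | Are paracompact spaces? | B(1) |
| 8.4 | Are all powers of $\mathbb R$? Is the property productive? | A(1), B(2) |
| 8.5 | Does every base contain a disjoint base and $\pi$-base? | D(2) |
| 8.6 | Are bases closed under finite intersections resolvable? | C |
| 8.7 | Are self-filling families of closed subsets of $\omega^\omega$ resolvable? | C |

The hereditarily separable variant of Problem 8.2 and Problem 8.8 are not settled here.

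For a finite sequence $s$, the *cone* $[s]$ is the set of infinite sequences extending $s$. Bases may contain $\emptyset$; this does not affect resolvability.

## 2. An elementary example: proof of Theorem C

This example shows the mechanism behind Theorems A and B. One class of points forces every base inside the given base to contain certain large blocks of sets entirely. A point of a second class then takes all its small neighbourhoods from these blocks.

Let $A=2^\omega\cup\{*\}$, with $*$ isolated, and let $X=A^\omega$. This is a Cantor set. Enumerate without repetition, as $\{z_a:a\in2^\omega\}$, the sequences in which $*$ occurs infinitely often. For $s\in A^{<\omega}$ and $a\in2^\omega$, call $(s,a)$ *special* if $s^\frown *\subset z_a$. Put
$$
B(s,a)=\begin{cases}\{z_a\}\cup\bigcup\{[t^\frown a]:t\supseteq s,\ (t,a)\text{ special}\}&\text{if $(s,a)$ is special},\\ [s^\frown a]&\text{otherwise.}\end{cases}
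$$
These sets are compact, because the cones in the first line converge to $z_a$. Moreover,
$$[s^\frown a]\subseteq B(s,a)\subseteq[s^\frown a]\cup[s^\frown *].\tag{2.1}$$
Let $\mathcal B$ consist of these sets and $\emptyset$.

**Intersections.** Let $(s,a)$ be special. If $u\subset z_a$, then $[u]\cap B(s,a)=B(t,a)$ for some special $(t,a)$. If $u\not\subset z_a$, then $[u]\cap B(s,a)$ is $[u]$ or $\emptyset$. The special sets with the same $a$ are nested.

It remains to intersect special sets $B(s,a)$ and $B(t,b)$ with $a\ne b$. Let $z_a$ and $z_b$ first differ at $n$. By symmetry assume $z_b(n)\ne*$, and put $u=z_b|(n+1)$. A point of $B(t,b)\setminus[u]$ first differs from $z_b$, and hence from $z_a$, at a position below $n$, and has value $b$ there. So it is not in $B(s,a)$. Since $u\not\subset z_a$, the intersection is therefore $\emptyset$ or $[u]\cap B(t,b)$. Thus $\mathcal B$ is closed under finite intersections.

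**The topology.** For all $x$ and $n$, some member of $\mathcal B$ contains $x$ and lies in $[x|n]$. So $\mathcal B$ is a base for a topology finer than the Cantor topology. Its nonempty members are clopen and infinite. Hence the new topology is Hausdorff, zero-dimensional and crowded. If $x\in B(s,a)$, then $s\subset x$, and either $a$ occurs in $x$ or $x=z_a$. So $\mathcal B$ is point-countable.

**Irresolvability.** Let $\mathcal B_1\subseteq\mathcal B$ be a base. Call $s$ *full* if $B(s,a)\in\mathcal B_1$ for every $a\in2^\omega$.

We claim that every $r\in A^{<\omega}$ can be extended to a full sequence without adding a $*$. Otherwise we can recursively construct $x\supset r$ such that $x(n)\ne*$ and $B(x|n,x(n))\notin\mathcal B_1$ for all $n\ge|r|$. Choose $B(s,a)\in\mathcal B_1$ with $x\in B(s,a)\subseteq[x|(|r|+1)]$. By (2.1), $|s|\ge|r|$ and $s^\frown a\subset x$. This is a contradiction.

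By the claim, there is a sequence $z_a$ in which the initial segment preceding each $*$ is full. All special sets $B(s,a)$ for this $a$ belong to $\mathcal B_1$. Fix one of them, $U$. It contains no cone around $z_a$. So if $z_a\in B(t,b)\subseteq U$, then $(t,b)$ is special and $b=a$, whence $B(t,b)\in\mathcal B_1$. Thus $\mathcal B\setminus\mathcal B_1$ is not a base. ∎

For Problem 8.7, embed the Cantor set in $\omega^\omega$. The family $\mathcal B$ is self-filling: each member is the union of the members properly contained in it. Any subfamily that fills $\mathcal B$ in this sense is a base, so $\mathcal B$ cannot be split into two such subfamilies.

## 3. A criterion for irresolvability

The next lemma reproduces this mechanism in a space whose topology is given in advance.

**Lemma 3.1.** Let $\kappa$ be infinite, let $X$ have weight at most $\kappa$, and let $\Lambda$ be a discrete space of size $\kappa$. Suppose we are given:

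* a family $\mathcal C$ of pairwise disjoint closed nowhere dense sets $K_r$ $(r\in R)$ and $Z_j$ $(j\in J)$, where $0<|J|\le\kappa$;
* pairwise disjoint index sets $S_r$ $(r\in R)$, with union $S$;
* for $s\in S_r$, an open set $O_s\subseteq X$ and a continuous map $f_s:K_r\to\Lambda$;
* for $j\in J$ and $s\in S$, a set $Q_{j,s}\subseteq Z_j\cap O_s$ that is open in $Z_j$.

Write $P_s=K_r\cap O_s$ for $s\in S_r$. Assume the following.

**(C1)** Each $C\in\mathcal C$ has an open neighbourhood $U_C$ such that, for every open $N$, the family $\mathcal C(N)=\{C\in\mathcal C:N\cap C\ne\emptyset,\ N\subseteq\overline{U_C}\}$ is finite.

**(C2)** The family $\{O_s:s\in S_r\}$ contains a neighbourhood base in $X$ at each point of $K_r$.

**(C3)** For every $r$ and every $g:S_r\to\Lambda$ there is $x\in K_r$ such that $f_s(x)=g(s)$ whenever $s\in S_r$ and $x\in O_s$.

**(C4)** If $z\in Z_j$ and $W$ is a neighbourhood of $z$, there is $s$ with $z\in Q_{j,s}$ and $P_s\subseteq W$.

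**(C5)** If $G\subseteq S$ meets every $S_r$, there are $j$ and $z\in Z_j$ with $\{s:z\in Q_{j,s}\}\subseteq G$.

Then $X$ has an irresolvable base.

*Proof.* Fix a base $\mathcal W$ of size at most $\kappa$ and a surjection $a\mapsto(j_a,W_a)$ from $\Lambda$ onto $J\times\mathcal W$. For $s\in S_r$ and $a\in\Lambda$, put $N_{s,a}=O_s\cap W_a$ if $P_s\subseteq W_a$, and $N_{s,a}=O_s$ otherwise. In both cases $N_{s,a}\cap K_r=P_s$. Obtain $V_{s,a}$ from $N_{s,a}$ by deleting

* $K_r\setminus f_s^{-1}(a)$,
* $Z_{j_a}\setminus Q_{j_a,s}$, and
* every member of $\mathcal C(N_{s,a})$ other than $K_r$ and $Z_{j_a}$.

Let $\mathcal B$ consist of all the sets $V_{s,a}$ and all the sets $N\setminus\bigcup\mathcal C(N)$ with $N$ open. In each case we delete finitely many closed nowhere dense sets. So each member of $\mathcal B$ is open, and is dense in the set from which it was obtained.

*The family $\mathcal B$ is a base.* The sets $N\setminus\bigcup\mathcal C(N)$ give neighbourhood bases at points outside $\bigcup\mathcal C$. If $s\in S_r$ and $x\in P_s$, then $x\in V_{s,f_s(x)}\subseteq O_s$. So (C2) handles the points of $K_r$. If $z\in Z_j$ and $z\in W\in\mathcal W$, choose $s$ by (C4) and choose $a$ with $(j_a,W_a)=(j,W)$. Then $z\in V_{s,a}\subseteq W$.

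*Small neighbourhoods.* Suppose that $C\in\mathcal C$, $V\in\mathcal B$, $x\in V\cap C$ and $V\subseteq U_C$. If $V$ was obtained from $N$, then $N\subseteq\overline V\subseteq\overline{U_C}$, so $C\in\mathcal C(N)$. Since $x$ was not deleted, we conclude:

(i) if $C=K_r$, then $V=V_{s,f_s(x)}$ for some $s\in S_r$ with $x\in O_s$;

(ii) if $C=Z_j$, then $V=V_{s,a}$ for some $s$ and $a$ with $x\in Q_{j,s}$.

*Irresolvability.* Let $\mathcal B_1\subseteq\mathcal B$ be a base, and put
$$G=\{s\in S:V_{s,a}\in\mathcal B_1\text{ for all }a\in\Lambda\}.$$
Suppose $G$ misses some $S_r$. Choose $g:S_r\to\Lambda$ with $V_{s,g(s)}\notin\mathcal B_1$ for all $s\in S_r$, and take $x$ as in (C3). By (i), no member of $\mathcal B_1$ contains $x$ and lies in $U_{K_r}$. This is impossible.

So (C5) applies to $G$ and gives a point $z\in Z_j$. By (ii), every member of $\mathcal B$ that contains $z$ and lies in $U_{Z_j}$ belongs to $\mathcal B_1$. Hence $\mathcal B\setminus\mathcal B_1$ is not a base. ∎

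## 4. Uncountable products: proof of Theorem A

**Theorem 4.1.** Let $|I|=\kappa>\omega$. For each $i\in I$, let $Y_i$ be a Hausdorff space of weight at most $\kappa$ with a closed discrete subset of size $\kappa$. Then $X=\prod_{i\in I}Y_i$ has an irresolvable base.

*Proof.* Identify each of the closed discrete sets with $D=\kappa\cup\{*\}$. Then $D^I$ is closed in $X$, and all the sets $K_r$ and $Z_j$ will lie in $D^I$. Let $\{W_\alpha:\alpha<\kappa\}$ be a base of open boxes, with $W_\alpha$ depending only on the finite set of coordinates $F_\alpha$. Fix an injection $e:\kappa\times2\to\kappa$. Partition $I$ into sets $I^*$ and $I^{n,\xi}$ $(n<\omega,\ \xi<\kappa)$, all of size $\kappa$.

**The sets $K_r$.** By recursion on length, we define a tree $R\subseteq(\kappa\times2)^{<\omega}$ and, for each $r\in R$, a point $p_r\in D^I$, a set $I_r\subseteq I$ and a closed set $K_r$. Let $p_\emptyset$ be constantly $*$.

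Suppose the nodes of length $n$ and their points are defined. To each such node $r=((\alpha_m,\varepsilon_m))_{m<n}$ assign one of the sets $I^{n,\xi}$, denoted $I_r$. Do this injectively and so that
$$I_r\cap F_{\alpha_m}=\emptyset\quad(m<n).\tag{4.1}$$
This is possible because there are at most $\kappa$ nodes, and each excludes only finitely many $\xi$. In $I_r$ choose pairwise distinct coordinates $u_{r,\alpha}$ $(\alpha<\kappa)$ and $v_{r,\delta}$ $(\delta<\omega_1)$.

Let $K_r$ consist of the points that take arbitrary values in $\kappa$ at the coordinates $u_{r,\alpha}$ and agree with $p_r$ elsewhere. Put
$$S_r=\{(r,\alpha):W_\alpha\cap K_r\neq\emptyset\},\qquad O_{(r,\alpha)}=W_\alpha,\qquad f_{(r,\alpha)}(x)=x(u_{r,\alpha}).$$
Conditions (C2) and (C3), with $\Lambda=\kappa$, are immediate.

The immediate successors of $r$ are the nodes $t=r^\frown(\alpha,\varepsilon)$ with $(r,\alpha)\in S_r$ and $\varepsilon<2$. To define $p_t$, choose a point of $W_\alpha\cap K_r$ and change its value to $e(\alpha,\varepsilon)$ at every coordinate $v_{r,\delta}\notin F_\alpha$. Then $p_t\in W_\alpha$, and $p_t$ agrees with $p_r$ outside $I_r$. This completes the recursion.

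**The sets $Z_\delta$.** Let $b=((\alpha_n,\varepsilon_n))_{n<\omega}$ be an infinite branch of $R$. Let $z_b$ agree with $p_{b|(n+1)}$ on $I_{b|n}$ for each $n$, and equal $*$ elsewhere. By (4.1),
$$z_b\in W_{\alpha_n}\quad\text{for all }n.\tag{4.2}$$
All points of $K_{b|n}$ agree with $z_b$ outside $\bigcup_{m\ge n}I_{b|m}$. Hence
$$\text{every neighbourhood of $z_b$ contains $K_{b|n}$ for all large $n$.}\tag{4.3}$$

Fix distinct sequences $\eta_\delta\in2^\omega$ $(\delta<\omega_1)$. Let $T_\delta$ be the set of branches $b$ such that
$$\varepsilon_n=\eta_\delta(n)\quad\text{and}\quad v_{b|n,\delta}\notin F_{\alpha_n}\qquad\text{for all }n.$$
Put $J=\omega_1$, and define
$$Z_\delta=\{z_b:b\in T_\delta\},\qquad Q_{\delta,(r,\alpha)}=\{z_b:b\in T_\delta,\ r^\frown(\alpha,\eta_\delta(|r|))\subset b\}.$$
By (4.2), $Q_{\delta,s}\subseteq O_s$.

The set $\{t\in R:x(u_{t,0})\ne*\}$ equals $\{t:t\subseteq r\}$ when $x\in K_r$, and equals $\{t:t\subset b\}$ when $x=z_b$. The sets $T_\delta$ are pairwise disjoint. It follows that all the sets $K_r$ and $Z_\delta$ are pairwise disjoint, and that each $Q_{\delta,s}$ is open in $Z_\delta$. All these sets are nowhere dense, since their points equal $*$ throughout $I^*$.

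**Each $Z_\delta$ is closed.** Let $x\in\overline{Z_\delta}$, so $x\in D^I$. We construct $b$ so that, for each $n$, the point $x$ lies in the closure of
$$E_n=\{z_c:c\in T_\delta,\ c|n=b|n\}.$$
Suppose $b|n$ is given. Each $z_c\in E_n$ has value $e(c(n))$ at $v_{b|n,\delta}$. Since $D$ is discrete, we can define $b(n)$ by $e(b(n))=x(v_{b|n,\delta})$, and then $x\in\overline{E_{n+1}}$.

Every $E_n$ is nonempty, so $b\in T_\delta$. For each coordinate $i$ and all large $n$, every point of $E_n$ has value $z_b(i)$ at $i$. Therefore $x=z_b\in Z_\delta$.

**The remaining conditions.** For (C1), choose distinct coordinates $i_C\in I^*$ for $C\in\mathcal C$. Let $U_C$ be the preimage, under the projection to $Y_{i_C}$, of an open neighbourhood of $*$ that is not dense. A nonempty open set projects onto all but finitely many factors. So it lies in only finitely many of the sets $\overline{U_C}$.

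Condition (C4) follows from (4.3), with $s=(b|n,\alpha_n)$ for large $n$.

For (C5), choose $\alpha(r)$ with $(r,\alpha(r))\in G$ for every $r\in R$. Let $R'$ be the set of nodes reached from $\emptyset$ by steps of the form $r\mapsto r^\frown(\alpha(r),\varepsilon)$. This set is countable. Hence there is $\delta<\omega_1$ such that $v_{r,\delta}\notin F_{\alpha(r)}$ for all $r\in R'$. The branch $b$ of $R'$ with bits $\eta_\delta$ belongs to $T_\delta$. If $z_b\in Q_{\delta,s}$, then $s=(b|n,\alpha(b|n))$ for some $n$, so $s\in G$.

Lemma 3.1 now applies. ∎

Let $\mathcal M$ be the class of infinite cardinals $\kappa$ such that $\mathbb N^\kappa$ has a closed discrete subset of size $\kappa$. The next lemma is a form of the classical stepping-up argument of Mycielski [3]; see [1] for the history. We include a proof.

**Lemma 4.2.** Let $\kappa>\omega$, and suppose every discrete space of size less than $\kappa$ embeds as a closed subspace of $\mathbb N^\kappa$. Then $\kappa\in\mathcal M$, or $\kappa$ is weakly inaccessible with the tree property.

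*Proof.* It suffices to find $\kappa$ maps from $\kappa$ into discrete spaces of size less than $\kappa$ whose diagonal map is injective with closed discrete image.

Begin with the maps $g_\alpha(\xi)=\min(\xi,\alpha)$ for $\alpha<\kappa$. These make the diagonal injective with discrete image, whatever maps we add. Suppose $y$ lies in the closure of the image but not in the image. Then its $g_\alpha$-coordinate is $\alpha$ for every $\alpha$. Consequently, any finitely many coordinates of $y$ are matched by the images of arbitrarily large $\xi$. We add maps that make this impossible.

* If $\kappa$ is singular, add a map $\kappa\to\operatorname{cf}\kappa$ with bounded fibres.
* If $\kappa=\lambda^+$, fix injections $e_\xi:\xi\to\lambda$. Add maps $h_\beta:\kappa\to\lambda$ $(\beta<\kappa)$ with $h_\beta(\xi)=e_\xi(\beta)$ for $\xi>\beta$. The corresponding coordinates of $y$ would give an injection $\kappa\to\lambda$.
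* If there is a $\kappa$-Aronszajn tree, choose a node $t_\xi$ on each level $\xi$. Add maps $h_\beta$ into level $\beta$ such that $h_\beta(\xi)$ lies below $t_\xi$ for $\xi>\beta$. The corresponding coordinates of $y$ would form a cofinal branch. ∎

**Proof of A(1).** Clearly $\omega\in\mathcal M$. By Lemma 4.2, the least infinite cardinal outside $\mathcal M$, if there is one, is weakly inaccessible with the tree property.

Also $\mathfrak c\in\mathcal M$. Send $x\in2^\omega$ to its bits together with the numbers $g_y(x)$ for $y\in2^\omega$, where $g_y(y)=0$ and otherwise $g_y(x)=1+\min\{n:x(n)\ne y(n)\}$. The image is discrete. A point in its closure with bits $y$ must have $g_y$-coordinate $0$, so it is the image of $y$. Thus the image is closed.

So every $\kappa$ in the statement belongs to $\mathcal M$. If $\kappa$ factors are noncompact, arrange all the factors in $\kappa$ groups, each containing $\kappa$ noncompact factors. The product of each group contains a closed copy of $\mathbb N^\kappa$, and Theorem 4.1 applies.

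Otherwise the product $X$ is a compact space times a space of weight less than $\kappa$. Then $L(X)<\kappa$, while $w(X)=\chi(x,X)=\kappa$ for all $x$. So [5, Proposition 2.8] applies.

**Proof of A(2).** We first recall why every open cover of $\mathbb R^\kappa$ has a subcover of size less than $\kappa$. Consider the tree of all $t\in\mathbb R^{\alpha}$, $\alpha<\kappa$, such that no member of the cover contains $\{x:x\supset t\}$. Its levels have size less than $\kappa$, and a cofinal branch would be an uncovered point. So some level $\alpha$ is empty. This gives a subcover of size at most $|\mathbb R^\alpha|<\kappa$.

Now argue as in [5, Proposition 2.8]. Let $\mathcal B$ be a base. List in order type $\kappa$ the pairs $(W,i)$, where $i<2$ and $W$ is a nonempty basic box with rational intervals as sides. Each $W$ is homeomorphic to $\mathbb R^\kappa$. At the stage for $(W,i)$, fewer than $\kappa$ members of $\mathcal B$ have been used. They contain no neighbourhood base at any point, so the unused members form a base. Choose fewer than $\kappa$ unused members with union $W$, and give them colour $i$. Both colour classes are bases.

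**Proof of A(3).** Assume $V=L$, and let $\omega\le\lambda<\kappa$. There are no measurable cardinals. So the diagonal of all maps $\lambda\to\mathbb N$ embeds the discrete space $\lambda$ as a closed subspace of $\mathbb N^{2^\lambda}$: any further point in the closure would define a nonprincipal countably complete ultrafilter on $\lambda$. By GCH, $2^\lambda\le\kappa$, and every weakly inaccessible cardinal with the tree property is weakly compact. Thus Lemma 4.2 and Theorem 4.1 apply to every uncountable $\kappa$ that is not weakly compact. The other cases follow from A(2) and from the result of [5] on metrizable spaces.

**Proof of A(4).** One direction is A(2). If some uncountable power of $\mathbb R$ is base resolvable, then A(1) gives a weakly inaccessible cardinal with the tree property. By Silver's theorem (see [2]), every regular uncountable cardinal with the tree property is weakly compact in $L$. ∎

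## 5. Ordered spaces and finite products: proof of Theorem B

Let $M$ be the countable power of the set $\mathbb R$ with the discrete topology. It is crowded and completely metrizable. Put $M_+=[0,\infty)^\omega$ and $S=[0,\infty)^{<\omega}$. Let $Z$ be the set of sequences in $M_+$ with infinitely many zeros.

**Lemma 5.1.** Let $X$ be Hausdorff of weight at most $\mathfrak c$. Let $\pi:X\to M$ be a continuous map under which every nonempty open set has image with nonempty interior. Suppose there are points $\hat x\in\pi^{-1}(x)$ $(x\in M_+)$, open sets $O_s$ $(s\in S)$ and clopen sets $U_z\ni\hat z$ $(z\in Z)$ such that:

(a) $\hat x\in O_s$ if and only if $s\subset x$, and $O_t\subseteq O_s$ whenever $s\subseteq t$;

(b) the sets $O_{x|n}$ form a neighbourhood base at $\hat x$ for $x\notin Z$, and the sets $U_z\cap O_{z|n}$ form one at $\hat z$ for $z\in Z$;

(c) $\hat x\in U_z$ whenever $x|n=z|n$ and $z(n)=0<x(n)$ for some $n$;

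(d) there are no distinct $y,z\in Z$ with $\hat y\in U_z$ and $\hat z\in U_y$.

Then $X$ is crowded and has an irresolvable base.

*Proof.* The hypothesis on $\pi$ implies that $X$ is crowded and that $\pi^{-1}(M_+)$ is nowhere dense. We apply Lemma 3.1 with $\Lambda=(0,\infty)$, taken discrete, and $J=Z$.

Let $R$ consist of the members of $S$ that are empty or end in $0$. Put
$$Y_r=\{r^\frown y:y\in\Lambda^\omega\},\qquad K_r=\{\hat x:x\in Y_r\},\qquad S_r=\{r^\frown t:t\in\Lambda^{<\omega}\},$$
and $f_s(\hat x)=x(|s|)$. The set $Y_r$ is closed, and $x\mapsto\hat x$ is continuous on it by (a) and (b). Hence $K_r=\{p\in\pi^{-1}(Y_r):p=\widehat{\pi(p)}\}$ is closed. Put $Z_z=\{\hat z\}$. Let $Q_{z,s}=\{\hat z\}$ if $s^\frown0\subset z$, and let $Q_{z,s}=\emptyset$ otherwise.

For (C1), use the clopen neighbourhoods $\pi^{-1}[r]$ of $K_r$ and $U_z$ of $Z_z$. The image of a nonempty open set $N$ contains a cone, so $N$ lies in only finitely many sets $\pi^{-1}[r]$. By (d), at most one $z$ satisfies $\hat z\in N\subseteq U_z$.

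Condition (C2) follows from (a) and (b). For (C3), define $x\supset r$ recursively by $x(n)=g(x|n)$ for $n\ge|r|$. If $s^\frown0\subset z$, then (c) gives $P_s\subseteq U_z\cap O_s$, so (C4) follows from (b).

For (C5), put $r_0=\emptyset$, choose $s_n\in G\cap S_{r_n}$, and put $r_{n+1}=s_n{}^\frown0$. Then $z=\bigcup_nr_n$ lies in $Z$, and $\hat z\in Q_{z,s}$ only when $s$ is one of the $s_n$. ∎

**Proof of B(1).** Order $M$ lexicographically, and replace each $z\in Z$ by two consecutive points. Let $X$ be the resulting linearly ordered space, and let $\pi:X\to M$ be the natural map.

The preimage of a cone is convex with no endpoints, so it is open. Every open set containing the fibre $\pi^{-1}(x)$ contains $\pi^{-1}[x|n]$ for some $n$. It follows that $X$ is first countable and that $\pi$ is continuous and closed with finite fibres. As a perfect preimage of a metrizable space, $X$ is paracompact.

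Every nonempty open interval contains the preimage of a cone. Lemma 5.1 applies with $\hat x=\max\pi^{-1}(x)$, $O_s=\pi^{-1}[s]$ and $U_z=[\hat z,\to)$. ∎

**Proof of B(2).** Choose an injection $e:[0,\infty)\to2^\omega$ such that no $e(a)$ is eventually constant, and $e(a)(0)=0$ exactly when $a=0$. Define an injection $\varphi:M_+\to2^\omega$ by
$$\varphi(x)\bigl(2^n(2k+1)-1\bigr)=e(x(n))(k).$$
The sequence $\varphi(x)|n$ depends only on $s=x|n$; denote it by $\bar s$. If $x|n=z|n$ and $z(n)=0<x(n)$, then $\varphi(z)$ and $\varphi(x)$ first differ at $2^n-1$, and $\varphi(z)<\varphi(x)$ lexicographically.

Obtain the linearly ordered space $H$ from $2^\omega$ by replacing each $\varphi(z)$, $z\in Z$, with two consecutive points. Let $\rho:H\to2^\omega$ be the natural map. The space $H$ is compact and first countable. It is crowded because only two-sided limit points were doubled. By [5], both $H$ and $M$ are base resolvable.

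Put $h_x=\max\rho^{-1}(\varphi(x))$. Apply Lemma 5.1 to the projection $H\times M\to M$, with
$$\hat x=(h_x,x),\qquad O_s=\rho^{-1}[\bar s]\times[s],\qquad U_z=[h_z,\to)\times M.$$
Conditions (a) and (b) follow from the definitions, since $\varphi(x)$ is doubled exactly when $x\in Z$. Condition (c) is the order property of $\varphi$, and (d) follows from its injectivity. ∎

## 6. Weight $\omega_1$ and $\pi$-bases: proof of Theorem D

This construction uses pairs consisting of a finite set and a neighbourhood of it, as in the Pixley–Roy topology [4]. The stuck triples below adapt the maximal intervals of [5, Sections 6–7].

### 6.1. A special subset of the Cantor square

Let $\Omega=2^\omega\times2^\omega$, with a compatible metric. For $T\subseteq\Omega$, consider the following game. In round $k<\omega$, player I chooses a nonempty finite set $F_k\subseteq T$, and then player II chooses a clopen set $U_k\supseteq F_k$. The rules require
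$$F_k\subseteq F_{k+1}\subseteq U_{k+1}\subseteq U_k.$$
The *outcome* is the pair $x=\bigcup_kF_k$, $L=\bigcap_kU_k$. Player II wins if $T\cap L=x$.

Call a subset of $\Omega$ *thin* if it meets each vertical line at most once.

**Lemma 6.1.** Let $T$ be thin. Against any strategy of I there are plays with outcomes $(x_b,L_b)$, $b\in2^\omega$, such that every $L_b$ is thin, and $L_b\cap L_c=x_b\cap x_c$ is finite for $b\ne c$.

*Proof.* We construct partial plays indexed by $u\in2^{<\omega}$, each ending with a move $F_u$ of I. Start with I's first move. Suppose level $n$ is constructed. Around the finitely many points $p$ played so far, choose clopen sets $N_p$ of diameter less than $2^{-n}$ with pairwise disjoint first projections.

Treat the nodes $v\in2^{n+1}$ one at a time. Extend the play at $v|n$ by a legal move of II that lies in $\bigcup\{N_p:p\in F_{v|n}\}$ and omits every point outside $F_{v|n}$ played so far at any node. Let $F_v$ be I's reply.

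Each played point is introduced at exactly one node. So if $u$ is the longest common initial segment of $b$ and $c$, then $F_{b|n}\cap F_{c|n}=F_u$ for all $n\ge|u|$. The choice of the sets $N_p$ now gives $L_b\cap L_c=F_u=x_b\cap x_c$. It also shows that the vertical sections of $L_b$ have diameter $0$. ∎

In particular, the sets $L_b\setminus x_b$ are pairwise disjoint.

**Lemma 6.2.** There is a thin set $T$, meeting every nonempty open set in $\mathfrak c$ points, for which I has no winning strategy.

*Proof.* There are only countably many clopen sets. So a strategy of I uses countably many points, and there are $\mathfrak c$ strategies in the game on $\Omega$. List these as $\sigma_\xi$, and the nonempty clopen sets as $G_\xi$, for $\xi<\mathfrak c$, with each item listed $\mathfrak c$ times.

We choose points $t_\xi$ on distinct vertical lines. At stage $\xi$, suppose $\sigma_\xi$ uses only points $t_\eta$ with $\eta<\xi$. By Lemma 6.1, choose a play against it with outcome $(x_\xi,L_\xi)$ such that $L_\xi$ is thin and $L_\xi\setminus x_\xi$ contains no earlier $t_\eta$. If $\sigma_\xi$ uses other points, put $L_\xi=\emptyset$.

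Then choose $t_\xi\in G_\xi\setminus\bigcup_{\eta\le\xi}L_\eta$ on an unused vertical line. This is possible because fewer than $\mathfrak c$ thin sets cannot cover a nonempty vertical section of $G_\xi$.

Let $T=\{t_\xi:\xi<\mathfrak c\}$. Since $\operatorname{cf}\mathfrak c>\omega$, every strategy in the game on $T$ is listed at a stage after all its points have been chosen. The play selected at that stage defeats it. ∎

Fix such a $T$. Split it into sets $T_\alpha$ $(\alpha<\omega_1)$, each meeting every nonempty open set in $\mathfrak c$ points.

### 6.2. Two partial orders

We construct a set $P\subseteq T$ in $\omega_1$ rounds. Its elements are of two kinds, *basic* and *auxiliary*, and $B$ denotes the set of basic elements. Each $p\in P$ receives a finite set $F_p\subseteq P$ and a clopen set $U_p$, with $p\in F_p\subseteq U_p$. Write $p\le q$ if $p\in F_q$, and put $[r,q]=\{p:r\le p\le q\}$.

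A *condition* is a pair $(E,W)$ such that $W$ is nonempty and clopen, $E\subseteq P\cap W$ is finite, and every $p\in E$ satisfies $F_p\subseteq E$ and $W\subseteq U_p$.

A *demand* consists of a condition $(F,U)$ and a sequence $(r_n,q_n)_{n<\omega}$ of pairs from $P$ such that:

* each $(F_{q_n},U)$ is a condition;
* $r_n\in F_{q_n}\setminus F$ and $[r_n,q_n]\subseteq B$;
* the sets $F_{q_n}\setminus F$ are pairwise disjoint;
* every open set containing $F$ contains all but finitely many $F_{q_n}$.

Each auxiliary element will have a demand attached to it. A condition $(E,W)$ is *complete* if, for the demand of each auxiliary element of $E$, there is $n$ with
$$\{p\in E:p\ge r_n\}=[r_n,q_n].\tag{6.1}$$

In round $\alpha$, consider the conditions and demands formed from elements of earlier rounds. Choose distinct new elements as follows.

1. For every complete condition $(E,W)$, choose a basic element $q\in T_\alpha\cap W$. Put $F_q=E\cup\{q\}$ and $U_q=W$.
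2. For every demand, with condition $(F,U)$, choose an auxiliary element $d\in T_\alpha\cap U$ and attach the demand to it. Put $F_d=F\cup\{d\}$ and $U_d=U$.

There are at most $\mathfrak c$ choices to make in each round. The *large version* uses both steps. The *small version* omits step 2; then every condition is complete and each round is countable.

In both versions every round adds an element, since $(\emptyset,\Omega)$ is complete. So $P$ is uncountable, and $|P|=\omega_1$ in the small version. By induction, each $(F_p,U_p)$ is a condition, $\le$ is a partial order, and $p\le q$ implies $U_q\subseteq U_p$.

**Lemma 6.3.** For every condition $(E,W)$ there is $q\in B$ with $E\subseteq F_q\setminus\{q\}$ and $U_q=W$.

*Proof.* It suffices to enlarge $E$ until the condition is complete. We process its auxiliary elements one at a time, including those added along the way.

Let $d$ be an unprocessed auxiliary element of the current set $E$, with demand $(F,U)$, $(r_n,q_n)_n$. Since $F\subseteq E\subseteq W$, we can choose $n$ with $F_{q_n}\subseteq W$ and $F_{q_n}\cap E\subseteq F$. Replace $E$ by $E\cup F_{q_n}$. This is still a condition because $W\subseteq U_d=U$. The old set $E$ was downward closed and omitted $r_n$, so (6.1) now holds.

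Later steps preserve this instance of (6.1). Suppose that processing $d'\in E$, whose demand has condition $(F',U')$, adds a set $F_{q'}$ containing an element $p\ge r_n$. Then $r_n\in F_{q'}\cap E\subseteq F'$, so $r_n\le d'$. By (6.1), $d'\in[r_n,q_n]\subseteq B$, a contradiction.

Processing $d$ adds finitely many elements, all from rounds earlier than that of $d$. By König's lemma the process terminates. ∎

### 6.3. The spaces

In either version, let $X$ be the family of all sets
$$x=\bigcup_kF_{q_k},\quad\text{where }q_0<q_1<\cdots\text{ are basic and }x=P\cap\bigcap_kU_{q_k}.\tag{6.2}$$
For $q\in B$ put $V_q=\{x\in X:q\in x\}$. These sets form a point-countable base $\mathcal V$ for a topology on $X$. The sets $V_{q_k}$ form a neighbourhood base at the point (6.2).

Every $y\in V_q$ is a subset of $U_q$. If $x$ is as in (6.2) and $q\notin x$, then $q\notin U_{q_k}$ for some $k$, so $V_q\cap V_{q_k}=\emptyset$. Thus each $V_q$ is clopen. Points are determined by their basic elements, so $X$ is zero-dimensional and Hausdorff.

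Each $V_q$ is nonempty. Let I begin with $F_{q_0}$, where $q_0=q$. In reply to a move $U$, let I play $F_{q_{k+1}}$, where $q_{k+1}>q_k$ is basic and $U_{q_{k+1}}=U\cap U_{q_k}$. Lemma 6.3 provides such an element. By Lemma 6.2, II wins some play against this strategy, and that play gives a point of $V_q$.

Next, for $q,r\in B$,
$$V_q\subseteq V_r\iff r\le q.\tag{6.3}$$
The implication from right to left is clear. If $r\notin F_q$, Lemma 6.3 gives a basic $q'>q$ with $r\notin U_{q'}$. Then $\emptyset\ne V_{q'}\subseteq V_q\setminus V_r$.

By (6.3), the neighbourhood bases $(V_{q_k})_k$ are strictly decreasing, so $X$ is crowded. We may also identify subfamilies of $\mathcal V$ with subsets of $B$. By Lemma 6.3 and (6.3), every $\pi$-base $A\subseteq B$ is cofinal in $P$. Since all the sets $F_p$ are finite, $A$ is uncountable.

For $A\subseteq B$, call $(r,q,U)$ an *$A$-stuck triple with root $r$* if:

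* $r\le q$, $[r,q]\subseteq A$, and $(F_q,U)$ is a condition;
* there is no $q'>q$ with $U_{q'}\subseteq U$ and $[r,q']\subseteq A$.

**Lemma 6.4.** If $B\setminus A$ is a base, then every $r\in A$ is the root of an $A$-stuck triple.

*Proof.* Otherwise I has a strategy that begins with $F_{q_0}$, where $q_0=r$, and answers each move $U$ by $F_{q_{k+1}}$, where $q_{k+1}>q_k$, $U_{q_{k+1}}\subseteq U\cap U_{q_k}$ and $[r,q_{k+1}]\subseteq A$. A play won by II gives a point $x\in V_r$. If $x\in V_q\subseteq V_r$, then $r\le q\le q_k$ for some $k$, so $q\in A$. Thus $B\setminus A$ is not a base. ∎

**Proof of D(1).** Use the small version. The base $\mathcal V$ has size $\omega_1$ and contains no countable base, so $w(X)=\omega_1$. Clearly $|X|\le\mathfrak c$, and point-countability gives $|X|\ge\omega_1$. If $\mathfrak c>\omega_1$, apply Lemma 6.1 to the strategy used to prove $V_q\ne\emptyset$. All but at most $\omega_1$ of the sets $L_b\setminus x_b$ miss $P$, and the corresponding $x_b$ are distinct points of $X$. So $|X|=\mathfrak c$ in either case.

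Suppose $B$ is partitioned into bases $A_0$ and $A_1$. By Lemma 6.4, choose $A_0$-stuck triples $(r_\alpha,q_\alpha,W_\alpha)$, $\alpha<\omega_1$, with distinct roots. By Lemma 6.3 and the cofinality of $A_1$, choose $r'_\alpha\in A_1$ with $r'_\alpha>q_\alpha$ and $U_{r'_\alpha}\subseteq W_\alpha$. Then choose $A_1$-stuck triples $(r'_\alpha,q'_\alpha,W'_\alpha)$.

Passing to an uncountable subfamily, assume that all the $W'_\alpha$ equal one set $W$, and that the sets $F_{q'_\alpha}$ form a $\Delta$-system whose kernel contains no $r_\alpha$. Fix $\alpha\ne\beta$. Then $r_\alpha\notin F_{q'_\beta}$. Also $r'_\beta\notin F_{q_\alpha}$, since otherwise $r_\beta$ would lie in the kernel.

The pair $(F_{q_\alpha}\cup F_{q'_\beta},W)$ is a condition. Let $t$ be a basic element created for it. Then $U_t=W\subseteq W_\alpha$, and
$$[r_\alpha,t]=[r_\alpha,q_\alpha]\cup\{t\},\qquad[r'_\beta,t]=[r'_\beta,q'_\beta]\cup\{t\}.$$
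If $t\in A_0$, then $(r_\alpha,q_\alpha,W_\alpha)$ is not $A_0$-stuck. If $t\in A_1$, then $(r'_\beta,q'_\beta,W)$ is not $A_1$-stuck. Both cases are contradictions. ∎

**Proof of D(2).** Use the large version. Suppose that $A\subseteq B$ is a $\pi$-base and $B\setminus A$ is a base. By Lemma 6.4 there are uncountably many $A$-stuck triples $(r,q,U)$ with distinct roots. We may assume that they have the same $U$, and that the sets $F_q$ form a $\Delta$-system whose kernel contains none of the roots. In particular, these sets $F_q$ are distinct.

The nonempty finite subsets of $\Omega$ form a separable space in the Hausdorff metric. So one of these sets, $F$, is the limit of a sequence of distinct other sets $F_{q_n}$, belonging to triples $(r_n,q_n,U)$. Then $(F,U)$ and $(r_n,q_n)_n$ form a demand. It involves only countably many elements, so it is attached to some auxiliary element $d$.

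Since $A$ is cofinal, there is $q\in A$ above $d$. The condition $(F_q\setminus\{q\},U_q)$ is complete and contains $d$. By (6.1), there is $n$ such that $q>q_n$ and
$$[r_n,q]=[r_n,q_n]\cup\{q\}\subseteq A.$$
Since $U_q\subseteq U_d=U$, the triple $(r_n,q_n,U)$ is not $A$-stuck. This is a contradiction. ∎

## References

[1] P. Lipparini, *Compactness of powers of $\omega$*, arXiv:1302.4763.

[2] W. Mitchell, *Aronszajn trees and the independence of the transfer property*, Ann. Math. Logic 5 (1972), 21–46.

[3] J. Mycielski, *$\alpha$-incompactness of $N^\alpha$*, Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys. 12 (1964), 437–438.

[4] C. Pixley and P. Roy, *Uncompletable Moore spaces*, Proc. Auburn Topology Conference (1969), 75–85.

[5] D. T. Soukup and L. Soukup, *Partitioning bases of topological spaces*, Comment. Math. Univ. Carolin. 55 (2014), 537–566. Numbering follows arXiv:1304.0472.
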